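\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newcommand{\dd}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sq}{\mathsf{c}}
\DeclareMathOperator{\wdt}{wd}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[]{A sharp P\'olya inequality for the Robin Laplacian on convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound of P\'olya type for the Laplacian eigenvalues of an
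arbitrary convex domain with a positive Robin parameter. The bound is the
corresponding eigenvalue of an optimally proportioned circular cylinder with
Neumann ends, and it holds without any remainder once the index is large or
the parameter is small. It yields the asymptotics of the minimal eigenvalues
at fixed volume, and we show that minimizing domains approach thin cylinders.
Earlier results of this kind concerned rectangles.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain and let
$\alpha>0$. We consider the eigenvalue problem
\begin{equation}\label{robin}
\left\{\begin{aligned}
-\Delta u&=\lambda u &&\text{in }\Omega,\\
\partial_\nu u+\alpha u&=0 &&\text{on }\partial\Omega,
\end{aligned}\right.
\end{equation}
with $\nu$ the outer unit normal. More precisely, $R^\Omega_\alpha$ denotes the
self-adjoint operator in $L^2(\Omega)$ associated with the closed form
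\[
r^\Omega_\alpha(u,u):=\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}u^2,
\qquad u\in H^1(\Omega),
\]
and $\lambda_1(R^\Omega_\alpha)\le\lambda_2(R^\Omega_\alpha)\le\dots$ are its
eigenvalues, repeated according to multiplicity. Integrals are taken with
respect to the Hausdorff measure of the appropriate dimension, and $|U|$ and
$|\partial U|$ stand for volume and perimeter. The same notation is used for
domains of lower dimension. We refer to \cite{BFK} for a survey of this problem.

P\'olya's inequality bounds the $k$-th Dirichlet eigenvalue from below by the
leading term of Weyl's law, which is a multiple of $(k/|\Omega|)^{2/d}$. He
proved it for tiling domains \cite{Polya}. For the Robin problem the situation
is different: Antunes, Freitas and Kennedy \cite{AFK} observed that the $k$-th
eigenvalue of $k$ equal balls of fixed total volume grows only like $k^{1/d}$.
Freitas and Kennedy \cite{FK} then asked which form P\'olya's inequality should
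take for \eqref{robin} within a family of domains of fixed volume, and in
particular which power of $k$ should appear. They answered the question for
planar rectangles and for their disjoint unions, and they discussed the
exponents to be expected in higher dimensions. Among rectangles of area $V$ the
minimal $k$-th eigenvalue behaves like $3(\pi\alpha k/V)^{2/3}$. A related
optimization of Riesz means over cuboids was recently studied by Baur and
Larson \cite{BL}. On rectangles and cuboids the variables separate. For the
class of all convex domains we know of no earlier answer, and this is the case
settled here.

Put $n:=d-1$, let $B_r$ be the ball of radius $r$ centered at the origin of
$\R^n$, and let $b_n:=|B_1|$.

\begin{definition}\label{def1}
For $\alpha,\theta,V>0$ and $k\in\N$ we set
\begin{gather*}
\Lambda(\alpha,\theta):=\min_{r>0}\Big\{\lambda_1(R^{B_r}_\alpha)+\theta^2|B_r|^2\Big\},
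\qquad
\rho_k:=\Big(\frac{\alpha V^2}{2\pi^2b_n^2k^2}\Big)^{\frac1{2d-1}},\\
\lambda^*_k(\alpha,V):=\inf\big\{\lambda_k(R^\Omega_\alpha):\
\Omega\subset\R^d\text{ a bounded convex domain},\ |\Omega|=V\big\}.
\end{gather*}
\end{definition}

For $\theta=\pi k/V$ the expression in braces is the $(k+1)$-st eigenvalue of
the lowest transverse mode in a cylinder $(0,L)\times B_r$ of volume $V$, with
the Robin condition on its side and the Neumann condition on its ends. To
leading order, the best radius is $\rho_k$. Our main theorem says that no
convex domain does better.

\begin{theorem}\label{thmain}
There are $\gamma,c,C>0$, depending only on $d$, with the following property.
If $V>0$, $k\in\N$ and $0<\alpha\le\gamma\,(k/V)^{1/d}$, then every bounded
convex domain $\Omega\subset\R^d$ of volume $V$ satisfies
\begin{equation}\label{polya}
\lambda_{k+1}(R^\Omega_\alpha)>
\min_{r>0}\Big\{\lambda_1(R^{B_r}_\alpha)+\frac{\pi^2k^2}{V^2}\,|B_r|^2\Big\}.
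\end{equation}
More precisely,
\begin{equation}\label{twosided}
c\,\frac{\alpha\rho_k^{d-1}}{V}\le
\lambda^*_{k+1}(\alpha,V)-\Lambda\Big(\alpha,\frac{\pi k}{V}\Big)
\le C\,\frac{\alpha\rho_k^{d-1}}{V}.
\end{equation}
\end{theorem}

The estimates behind this theorem also identify the shape of the optimal
domains, in the following sense.

\begin{theorem}\label{thmshape}
Fix $\alpha,V>0$. Let $\Omega_k\subset\R^d$ be bounded convex domains of volume
$V$ with $\lambda_{k+1}(R^{\Omega_k}_\alpha)/\lambda^*_{k+1}(\alpha,V)\to1$ as
$k\to\infty$. Then there are right circular cylinders $Z_k$ of radius $\rho_k$
and volume $V$ such that $|\Omega_k\triangle Z_k|\to0$.
\end{theorem}

For fixed $\alpha$ and $V$ the hypothesis of Theorem~\ref{thmain} holds for all
large $k$. Expanding the right-hand side of \eqref{polya} then gives the
optimal exponent, the optimal constant and a second term.

\begin{corollary}\label{cor}
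For fixed $\alpha,V>0$ and $k\to\infty$,
\[
\lambda^*_{k+1}(\alpha,V)=\frac{2d-1}{2}
\bigg(\frac{\sqrt2\,\pi b_n\,\alpha^{d-1}k}{V}\bigg)^{\frac{2}{2d-1}}
-\frac{d-1}{d+1}\,\alpha^2+O\big(k^{-\frac2{2d-1}}\big).
\]
\end{corollary}

For $d=2$ the leading term is $3(\pi\alpha k/V)^{2/3}$, so the constant found in
\cite{FK} for rectangles is the optimal one for all convex domains. For $d\ge3$,
Theorem~\ref{thmshape} shows that cuboids are not asymptotically optimal.

\begin{remark}
Convexity cannot be dropped from Theorem~\ref{thmain}, by the example from
\cite{AFK} and because $\frac1d<\frac2{2d-1}$. A restriction on $\alpha$ of the
stated form is also needed. Take $d=2$ and $\alpha=t\sqrt{k/V}$. The right-hand
side of \eqref{polya} equals $\Lambda(t,\pi)k/V$, and
$\Lambda(t,\pi)\to2\pi^2>4\pi$ as $t\to\infty$. The left-hand side is at most
the Dirichlet eigenvalue, which behaves like $4\pi k/V$. Hence \eqref{polya}
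fails for large $t$ and $k$. We do not determine the best value of $\gamma$, nor
the exact minimizers for finite $k$.
\end{remark}

Our method starts from the work of Pankrashkin, Sk and Vogel \cite{PSV} on
outward peaks with a Robin parameter of the opposite sign, which extends
\cite{KP}. Their idea is to replace the separation of variables by a projection
onto the Robin ground state of each cross-section $\omega$. First-order
perturbation theory produces an effective potential proportional to
$|\partial\omega|/|\omega|$, the transverse spectral gap controls the orthogonal
complement, and the isoperimetric inequality singles out the ball.

Three further points are needed here. First, the sections in \cite{PSV} are
dilates of one fixed set, while ours change shape and the estimates must be
uniform. We obtain this from Reilly's formula. Second, we use the enclosed
volume as the longitudinal variable. The area of the sections is concave in this
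variable, so it can be removed from the problem without loss, by a version of
the one-dimensional argument of Payne and Weinberger \cite{PW}. Third, the
remaining errors are summable along the whole domain, and their sum is smaller
than the boundary energy needed to close the domain at one end. This is why
\eqref{polya} has no remainder. For Neumann and Dirichlet conditions, reductions
of elongated convex domains to lower dimensions appear in \cite{Jer,FL}.

Section~\ref{secprel} contains the preparations: known facts, a normalization,
a one-dimensional inequality, and the treatment of domains that are not thin.
Thin domains are reduced to one dimension in Section~\ref{secthin}.
Theorem~\ref{thmain} and Corollary~\ref{cor} are proved in
Section~\ref{secproof}, and Theorem~\ref{thmshape} in Section~\ref{secshape}.
A uniform estimate for transverse ground states is deferred to
Appendix~\ref{appa}.

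Unless stated otherwise, $c$ and $C$ are positive constants that depend only on
$d$ and may change from line to line. The width $\wdt(U)$ of a convex set is the
smallest thickness of a slab containing it. Standard facts about convex bodies
can be found in \cite{Sch}.

\section{Preparations}\label{secprel}

\subsection{Robin Laplacians on convex domains}

\begin{lemma}\label{basic}
Let $U\subset\R^m$ be a bounded convex domain, $\alpha>0$ and $j\in\N$.
\begin{itemize}
\item[(i)] $\lambda_j(R^{tU}_\alpha)=t^{-2}\lambda_j(R^U_{t\alpha})$ for $t>0$.
\item[(ii)] If $B\subset\R^m$ is a ball with $|B|=|U|$, then
$\lambda_1(R^B_\alpha)\le\lambda_1(R^U_\alpha)\le\alpha|\partial U|/|U|$.
\item[(iii)] If $u\in H^1(U)$ and $\int_Uu=0$, then
$\int_U|\nabla u|^2\ge\pi^2(\operatorname{diam}U)^{-2}\int_Uu^2$.
\item[(iv)] $\lambda_1(R^U_\alpha)\ge2\alpha/\wdt(U)-\alpha^2$.
\item[(v)] There are smooth strictly convex domains $U_i$ with $|U_i|=|U|$ that
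converge to $U$ in the Hausdorff metric and satisfy
$\limsup_i\lambda_j(R^{U_i}_\alpha)\le\lambda_j(R^U_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. The first inequality in (ii) is the
Bossel--Daners theorem \cite{Bos,Dan} (it is trivial for $m=1$), and the second
comes from a constant test function. Part (iii) is the Payne--Weinberger
inequality \cite{PW,Beb}.

For (iv), place $U$ in $\{|x_1|<a\}$ with $2a=\wdt(U)$. The divergence theorem
for the field $a^{-1}x_1u^2e_1$ gives
$a^{-1}\int_Uu^2\le\int_{\partial U}u^2+2\int_U|u||\nabla u|$. Multiply by
$\alpha$ and use $2\alpha|u||\nabla u|\le|\nabla u|^2+\alpha^2u^2$.

For (v), take any smooth strictly convex approximations and rescale them to the
volume $|U|$. Integrals of continuous functions over $U_i$ and $\partial U_i$
converge to those over $U$ and $\partial U$. The claim follows from the min-max
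principle with test spaces in $C^\infty_c(\R^m)$.
\end{proof}

\subsection{Normalization}

By Lemma~\ref{basic}(i) we may measure lengths in units of $\rho_k$. This
multiplies all eigenvalues, and also $\Lambda(\alpha,\pi k/V)$, by $\rho_k^2$.
The Robin parameter becomes
\[
\eps:=\alpha\rho_k=\Big(\frac{\alpha^dV}{\sqrt2\,\pi b_nk}\Big)^{\frac2{2d-1}},
\]
so the hypothesis of Theorem~\ref{thmain} means that $\eps$ is smaller than a
constant depending only on $d$. We assume this from now on and decrease the
constant when necessary. The new volume, again denoted by $V$, satisfies
\begin{equation}\label{norm}
V=\frac{\pi k}{\theta_\eps},\qquad \theta_\eps:=\frac{\sqrt{\eps/2}}{b_n},
\end{equation}
and \eqref{twosided} takes the form
\begin{equation}\label{goal}
c\,\eps/V\le\lambda^*_{k+1}(\eps,V)-\Lambda(\eps,\theta_\eps)\le C\eps/V .
\end{equation}

\begin{lemma}\label{model}
If $\theta_\eps\le\theta\le\sqrt2\,\theta_\eps$, then
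$\Lambda(\eps,\theta)\le d\eps$, and every radius attaining the minimum lies in
$[\frac1{d+1},2d]$. Moreover,
\begin{equation}\label{expand}
\Lambda(\eps,\theta_\eps)=\Big(d-\frac12\Big)\eps-\frac{d-1}{d+1}\,\eps^2+O(\eps^3).
\end{equation}
\end{lemma}

\begin{proof}
The choice $r=1$ and Lemma~\ref{basic}(ii) give
$\Lambda(\eps,\theta)\le n\eps+\eps=d\eps$. A minimizing $r$ therefore satisfies
$\eps r^{2n}/2\le d\eps$ and, by Lemma~\ref{basic}(iv), $\eps/r-\eps^2\le d\eps$.
This proves the bounds on $r$.

The regular radial solution of $-\Delta\psi=E\psi$ in $\R^n$ is
$1-\frac{E|y|^2}{2n}+\frac{E^2|y|^4}{8n(n+2)}-\dots$. Inserting it into the
boundary condition gives
$\lambda_1(R^{B_1}_t)=nt-\frac n{n+2}t^2+O(t^3)$ as $t\to0$. Hence, uniformly
for $r\in[\frac1{d+1},2d]$,
\[
\lambda_1(R^{B_r}_\eps)+\theta_\eps^2|B_r|^2
=\eps\Big(\frac nr+\frac{r^{2n}}2\Big)-\frac n{n+2}\,\eps^2+O(\eps^3).
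\]
The bracket has the minimum $n+\frac12$, attained only at $r=1$.
\end{proof}

\subsection{A one-dimensional inequality}

A Lipschitz function $z$ vanishing at the ends of a bounded interval $I$
satisfies the Wirtinger and Hardy inequalities
\begin{equation}\label{WH}
\int_Iz^2\le\frac{|I|^2}{\pi^2}\int_Iz'^2,\qquad
\int_I\frac{z^2}{\dist(\cdot,\partial I)^2}\le4\int_Iz'^2.
\end{equation}
The following standard duality turns such inequalities into Poincar\'e
inequalities.

\begin{lemma}\label{dual}
Let $\sm$ and $\sq$ be positive measurable functions on $I$, with $\sm$ and
$1/\sm$ bounded, and let $\kappa>0$. Suppose that
$\int_I\sq h^2\le\kappa\int_Ih'^2/\sm$ for all Lipschitz $h$ vanishing on
$\partial I$. Then $\int_I\sm g^2\le\kappa\int_Ig'^2/\sq$ for all
$g\in C^1(\overline I)$ with $\int_I\sm g=0$.
\end{lemma}

\begin{proof}
Let $h$ be the primitive of $\sm g$ that vanishes on $\partial I$. Then
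\[
\int_I\sm g^2=-\int_Ihg'\le\Big(\int_I\sq h^2\Big)^{\frac12}
\Big(\int_I\frac{g'^2}{\sq}\Big)^{\frac12}
\le\Big(\kappa\int_I\sm g^2\Big)^{\frac12}\Big(\int_I\frac{g'^2}{\sq}\Big)^{\frac12}.
\qedhere
\]
\end{proof}

With constant weights, an interval of length $\pi k/\theta$ splits into $k$
pieces whose Neumann gap is $\theta^2$. The next lemma shows that this number of
pieces still suffices for the weights produced by a convex domain.

\begin{lemma}\label{oned}
For every $K\ge2$ there are $\theta_0>0$ and $\xi_0\in(0,1)$ with the following
property. Let $0<\theta\le\theta_0$, $k\in\N$ and $0<X\le\pi k/\theta+\xi_0$.
Let $A,\eta\in C^\infty[0,X]$ satisfy
\[
A''\le0,\qquad K^{-1}\le A\le K,\qquad\int_0^X|\eta'|\le K\theta^2 .
\]
With $\hat\delta(x):=\min\{x,X-x\}$, define
\[
\sm:=A^2e^\eta\big(1-K^{-1}\one_{\{\hat\delta<1/K\}}\big),\qquad
\sq:=A^{-2}e^{-\eta}\big(1+K\hat\delta^{-2}\big).
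\]
Then $(0,X)$ can be divided into at most $k$ intervals $I$ such that
\[
\int_I\frac{g'^2}{\sq}\ge\theta^2\int_I\sm g^2
\quad\text{for all }g\in C^1(\overline I)\text{ with }\int_I\sm g=0 .
\]
\end{lemma}

\begin{proof}
In this proof $C$ depends only on $K$. Put $\xi_0:=K^{-6}/32$ and
$\ell:=\pi/\theta$, with $\theta$ small.

\emph{The intervals.} Let $N\le k$ be the least positive integer with
$X\le N\ell+\xi_0$, and put $L:=(X-\xi_0)/N$. If $N\ge2$, then
$\ell/2<L\le\ell$. Let $\sigma_1:=\int_0^X|\eta'|$. For $2\le j\le N$, let
$\sigma_j$ be the integral of $|\eta'|$ over
$(0,X)\cap\big((j-1)L,(j+1)L\big)$. Set
\[
j_*:=\min\{j,N+1-j\},\qquad\tau_j:=\sigma_j+7K\theta^2j_*^{-2},
\qquad\text{so that}\qquad\sum_{j=1}^N\tau_j\le C\theta^2 .
\]
Divide $(0,X)$, from left to right, into intervals $I_1,\dots,I_N$ of lengths
\[
|I_1|=L+\xi_0+\ell\sum_{j\ge2}\tau_j\le\ell+\xi_0+C\theta,\qquad
|I_j|=L-\ell\tau_j\quad(j\ge2).
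\]
The right end of $I_j$ lies in $[jL,jL+2]$. Hence the oscillation of $\eta$ on
$I_j$ is at most $\sigma_j$, and $\hat\delta\ge j_*\ell/8$ on $I_j$ if $1<j<N$.

\emph{Removing the weight.} Let $h$ be Lipschitz on $I_j$ and zero on
$\partial I_j$, and write $h=Az$. Integration by parts and the concavity of $A$
give
\[
\int_{I_j}\frac{h'^2}{A^2}
=\int_{I_j}\Big[z'^2+\Big(\frac{2A'^2}{A^2}-\frac{A''}{A}\Big)z^2\Big]
\ge\int_{I_j}z'^2 .
\]
Consequently
\begin{equation}\label{G}
G:=\int_{I_j}\frac{e^\eta h'^2}{\sm}\ge\int_{I_j}z'^2
+\frac1K\int_{I_j\cap(0,1/K)}\frac{h'^2}{A^2}.
\end{equation}
The Hardy inequality for $j\in\{1,N\}$, and the Wirtinger inequality for the
other $j$, yield
\begin{equation}\label{hardy}
\int_{I_j}\hat\delta^{-2}z^2\le7j_*^{-2}G .
\end{equation}
We claim that
\begin{equation}\label{claim}
\theta^2\int_{I_j}z^2\le(1-\tau_j)G .
\end{equation}
Granting this, \eqref{hardy} gives
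$\theta^2\int_{I_j}(1+K\hat\delta^{-2})z^2\le(1-\sigma_j)G\le e^{-\sigma_j}G$.
Since $\eta$ oscillates by at most $\sigma_j$ on $I_j$, it follows that
$\theta^2\int_{I_j}\sq h^2\le\int_{I_j}h'^2/\sm$, and Lemma~\ref{dual} completes
the proof.

\emph{Proof of \eqref{claim}.} For $j\ge2$ we have $|I_j|\le\ell(1-\tau_j)$, and
the Wirtinger inequality suffices. For $j=1$ put
\[
\theta_1:=\theta(1-\tau_1)^{-1/2},\qquad
\xi:=|I_1|-\pi/\theta_1\le\xi_0+C\theta\le2\xi_0 .
\]
We must show that $G\ge\theta_1^2\int_{I_1}z^2$. If $\xi\le0$, this is again the
Wirtinger inequality.

Let $\xi>0$ and $x_*:=1/K$, so that $\xi<x_*/2$. Every positive solution of
$y''=-\theta_1^2y$ satisfies $z'^2-\theta_1^2z^2\ge(z^2y'/y)'$. We integrate this
with $y=\sin\theta_1x$ on $(0,x_*)$ and with $y=\sin\theta_1(x-\xi)$ on
$(x_*,|I_1|)$, and obtain
\[
\int_{I_1}(z'^2-\theta_1^2z^2)\ge
\theta_1\big[\cot\theta_1x_*-\cot\theta_1(x_*-\xi)\big]z(x_*)^2
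\ge-16K^2\xi\,z(x_*)^2 .
\]
The last term in \eqref{G} is at least
$K^{-3}h(x_*)^2/x_*\ge K^{-4}z(x_*)^2$. As $16K^2\xi\le K^{-4}$, the claim follows.
\end{proof}

\subsection{A lower bound for domains that are not thin}

\begin{lemma}\label{fat}
There is $M>0$, depending only on $d$, such that the following holds for small
$\eps$. If $\Omega$ is a convex domain whose volume is given by \eqref{norm} and
$\lambda_{k+1}(R^\Omega_\eps)<d\eps$, then $\Omega\subset\R\times B_M$ after a
rigid motion.
\end{lemma}

\begin{proof}
By John's theorem we may assume that $\mathcal E\subset\Omega\subset d\mathcal E$,
where $\mathcal E$ is a centered ellipsoid with semi-axes $a_1\ge\dots\ge a_d$
along the coordinate axes. Lemma~\ref{basic}(iv) and
$\lambda_1(R^\Omega_\eps)<d\eps$ imply $a_d\ge c$.

Divide $\prod_i(-da_i,da_i)$ into $N:=\prod_i\lceil2da_i/\sigma\rceil$ boxes with
sides at most $\sigma:=\pi/(d\sqrt\eps)$. Their intersections with $\Omega$ are
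convex and have diameter at most $\sqrt d\,\sigma$. If $u$ has mean zero on each
of them, then $r^\Omega_\eps(u,u)\ge d\eps\|u\|^2$ by Lemma~\ref{basic}(iii).
Thus $\lambda_{N+1}(R^\Omega_\eps)\ge d\eps$, which forces $N>k\ge1$. In
particular $2da_1>\sigma$, and by \eqref{norm}
\[
k<N\le C\sqrt\eps\,a_1\prod_{i\ge2}(1+\sqrt\eps\,a_i)
\le C\sqrt\eps\,V\prod_{i\ge2}\Big(\frac1{a_i}+\sqrt\eps\Big)
\le Ck\Big(\frac1{a_2}+\sqrt\eps\Big).
\]
For small $\eps$ this gives $a_2\le C$, and $\Omega\subset\R\times B_{da_2}$.
\end{proof}

\section{Spectral analysis of thin domains}\label{secthin}

\subsection{Cross-sections and their ground states}

In this section $\Omega\subset\R\times B_M$ is a smooth, bounded, strictly convex
domain whose projection onto the first axis is $(0,D)$. Points are written as
$(s,y)$, and
\[
\omega_s:=\{y:(s,y)\in\Omega\},\qquad A(s):=|\omega_s| .
\]
By the Brunn--Minkowski inequality $A^{1/n}$ is concave, and hence so is
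$\log A$. The function $s\mapsto\wdt(\omega_s)$ is concave as well, and it tends
to zero at both ends. Therefore
\[
J:=\Big\{s\in(0,D):\ \wdt(\omega_s)>\frac1{2d}\Big\}
\]
is an interval, possibly empty, whose closure lies in $(0,D)$. For $s\in J$ put
$\delta(s):=\dist(s,\partial J)$.

Let $\nu$ be the outer unit normal of $\omega_s$ in $\R^n$, and let $v$ be the
normal velocity of $\partial\omega_s$ as $s$ varies. The outer unit normal of
$\Omega$ is $\bn=(\bn_1,\bn')=(-v,\nu)/\sqrt{1+v^2}$, and the coarea formula reads
\begin{equation}\label{coarea}
\int_{\partial\Omega}F\,|\bn'|=\int_0^D\int_{\partial\omega_s}F\,\dd s .
\end{equation}
The velocity obeys two bounds:
\begin{equation}\label{vel}
|v|\le\frac{2M}{\delta(s)}\ \text{ on }\partial\omega_s\text{ for }s\in J,\qquad
\int_0^D\int_{\partial\omega_s}|v|\,\dd s\le2|B_M| .
\end{equation}
Indeed, convexity gives $-v\,(s'-s)+\nu\cdot(y'-y)\le0$ for
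$y\in\partial\omega_s$ and $(s',y')\in\overline\Omega$, and the first bound
follows by taking $s'=0$ and $s'=D$. The integral in the second bound equals
$\int_{\partial\Omega}|\bn_1|$, which is twice the measure of the projection of
$\Omega$ onto $\R^n$.

By John's theorem each $\omega_s$ with $s\in J$ contains a ball of radius $c$.
These sections are therefore uniformly bi-Lipschitz images of $B_1$. In
particular $A(s)$ and $|\partial\omega_s|$ lie in $[c,C]$, and the trace and
Sobolev--Poincar\'e inequalities on $\omega_s$ hold with constants depending only
on $d$.

Let $E(s):=\lambda_1(R^{\omega_s}_\eps)$, and let $\psi=\psi(s,\cdot)$ be the
positive $L^2$-normalized ground state. Since the eigenvalue is simple and the
sections vary smoothly, $E$ is smooth on $\overline J$ and $\psi$ is smooth in
$(s,y)$ up to the boundary; see \cite[Ch.~5]{HP}. Norms of functions of $y$ are
taken over $\omega_s$, and $\|\cdot\|$ is the $L^2$ norm. The next lemma is a
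uniform version of the first-order perturbation theory used in \cite{PSV}.

\begin{lemma}\label{trans}
For small $\eps$ and all $s\in J$ we have:
\begin{itemize}
\item[(i)] $\|\psi-A^{-1/2}\|_\infty\le C\eps$ and $\|\psi\|_{H^1}\le C$;
\item[(ii)] $\big|E-\eps|\partial\omega_s|/A\big|\le C\eps^2$;
\item[(iii)] $r^{\omega_s}_\eps(w,w)\ge c\|w\|_{H^1}^2$ for all
$w\in H^1(\omega_s)$ orthogonal to $\psi$ in $L^2(\omega_s)$.
\end{itemize}
\end{lemma}

\begin{proof}
The first estimate in (i) is proved in Appendix~\ref{appa}. The second follows
from $\|\nabla_y\psi\|^2\le E\le C\eps$. Integrating the eigenvalue equation
gives $E\int_{\omega_s}\psi=\eps\int_{\partial\omega_s}\psi$, so (ii) follows
from (i). Finally, $\lambda_2(R^{\omega_s}_\eps)\ge\pi^2/(2M)^2$ by
Lemma~\ref{basic}(iii), and $r^{\omega_s}_\eps(w,w)\ge\|\nabla_yw\|^2$. These two
bounds give (iii).
\end{proof}

We also need to control the dependence of $\psi$ on $s$, without any bound on the
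curvature of the sections.

\begin{lemma}\label{deriv}
If $s\in J$ and $w\in C^\infty(\overline{\omega_s})$ is orthogonal to $\psi$, then
\[
\Big|\int_{\omega_s}w\,\partial_s\psi\Big|\le\frac{C}{\delta(s)}\,\|w\| .
\]
\end{lemma}

\begin{proof}
Let $\phi\perp\psi$ solve $(R^{\omega_s}_\eps-E)\phi=w$. It is smooth up to the
boundary, and Lemma~\ref{trans}(iii) together with $E\le C\eps$ gives
\begin{equation}\label{phi}
\|\phi\|_{H^1}+\|\Delta\phi\|\le C\|w\| .
\end{equation}
Extend $\phi$ smoothly to $\R^n$, keep it fixed, and differentiate in $s$ the
identity
\[
\int_{\omega_s}(\nabla\psi\cdot\nabla\phi-E\psi\phi)
+\eps\int_{\partial\omega_s}\psi\phi=0 .
\]
Hadamard's formulas \cite[Ch.~5]{HP} produce the boundary term
\[
\int_{\partial\omega_s}v\,\big[\nabla\psi\cdot\nabla\phi-E\psi\phi
+\eps\partial_\nu(\psi\phi)+\eps H\psi\phi\big],
\]
where $H\ge0$ is the sum of the principal curvatures of $\partial\omega_s$. The
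term containing $E'$ vanishes because $\phi\perp\psi$. Using the Robin condition
for both functions, we arrive at
\begin{equation}\label{had}
\int_{\omega_s}w\,\partial_s\psi=-\int_{\partial\omega_s}v\,
\big[\nabla_T\psi\cdot\nabla_T\phi+\eps H\psi\phi-(E+\eps^2)\psi\phi\big].
\end{equation}
Here $\nabla_T$ is the tangential gradient. For $n=1$ the terms with $\nabla_T$
and $H$ are absent.

Reilly's formula \cite{Rei} states that a smooth function $F$ satisfies
\[
\int_{\omega_s}\big[(\Delta F)^2-|\nabla^2F|^2\big]=\int_{\partial\omega_s}
\big[H(\partial_\nu F)^2-2\nabla_T(\partial_\nu F)\cdot\nabla_TF
+\mathrm{II}(\nabla_TF,\nabla_TF)\big],
\]
where the second fundamental form $\mathrm{II}$ is nonnegative by convexity. If
$\partial_\nu F=-\eps F$, it follows that
\[
\eps\int_{\partial\omega_s}\big(|\nabla_TF|^2+\eps HF^2\big)\le\|\Delta F\|^2 .
\]
We apply this to $\psi$ and to $\phi$. The Cauchy--Schwarz inequality and
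\eqref{phi} give
\[
\int_{\partial\omega_s}\big(|\nabla_T\psi||\nabla_T\phi|+\eps H\psi|\phi|\big)
\le\frac{E}{\eps}\,\|\Delta\phi\|\le C\|w\| .
\]
The trace inequality and \eqref{phi} also give
$(E+\eps^2)\int_{\partial\omega_s}\psi|\phi|\le C\|w\|$. The lemma now follows
from \eqref{had} and \eqref{vel}.
\end{proof}

\subsection{Reduction to one dimension}

On $J$ define
\[
\beta(s):=\int_{\partial\omega_s}\psi^2v,\qquad
\eta(s):=\int_{\inf J}^s\Big(\beta-\frac{A'}A\Big),\qquad p:=Ae^\eta,
\]
so that $p'=\beta p$. Since $A'=\int_{\partial\omega_s}v$, we have
$\eta'=\int_{\partial\omega_s}(\psi^2-A^{-1})v$. Lemma~\ref{trans}(i) and the
second bound in \eqref{vel} show that, whatever the length of $J$,
\begin{equation}\label{TV}
\int_J|\eta'|\le C\eps .
\end{equation}
Following \cite{PSV}, we decompose $u\in C^\infty(\overline\Omega)$ on each
section $\omega_s$, $s\in J$, as
\[
u=f(s)\psi+w,\qquad f(s):=\int_{\omega_s}u\psi,
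\]
and we put $g:=f/\sqrt p$. The function $g$ is smooth on $\overline J$ and
depends linearly on $u$.

\begin{lemma}\label{reduction}
There are $c_0,K_0>0$, depending only on $d$, such that for small $\eps$, all
$\lambda\le d\eps$ and all $u\in C^\infty(\overline\Omega)$,
\begin{equation}\label{red}
r^\Omega_\eps(u,u)-\lambda\int_\Omega u^2\ge
\int_J\Big[\frac{g'^2}{1+K_0\delta^{-2}}
+\big(E-\lambda+c_0\eps\one_{\{\delta<1\}}\big)g^2\Big]p\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The contribution of the ends.} Let $\chi_0\in(0,\frac12)$ be a constant to
be chosen, and let $J_0:=\{s\in J:\delta(s)<1\}$. Let $\chi$ be the Lipschitz
function on $[0,D]$ with $\chi'=\chi_0\one_{J_0}$ that vanishes at the midpoint
of $J$; if $J$ is empty, let $\chi=0$. Then $|\chi|\le\chi_0$, and $\chi=0$ on
$J\setminus J_0$. On $\partial\Omega$ the Cauchy--Schwarz inequality gives
\[
1\ge\sqrt{1-\chi^2}\,|\bn'|+\chi\bn_1\ge(1-\chi^2)|\bn'|+\chi\bn_1 ,
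\]
and by the divergence theorem
$\int_{\partial\Omega}\chi\bn_1u^2=\int_\Omega(\chi'u^2+2\chi u\,\partial_su)$.
Together with \eqref{coarea}, this shows that the left-hand side of \eqref{red}
is at least $\int_0^DS(s)\,\dd s$, where
\[
S:=\|\partial_su\|^2+r^{\omega_s}_\eps(u,u)-\eps\chi^2\int_{\partial\omega_s}u^2
+(\eps\chi'-\lambda)\|u\|^2-2\eps|\chi|\,\|u\|\,\|\partial_su\| .
\]

\emph{Narrow sections.} If $s\notin J$, then $\wdt(\omega_s)\le1/(2d)$, and
Lemma~\ref{basic}(iv) yields
\[
S\ge\tfrac12r^{\omega_s}_\eps(u,u)-(\lambda+\eps^2)\|u\|^2
\ge\big(d\eps-\tfrac32\eps^2\big)\|u\|^2\ge0 .
\]

\emph{The remaining sections.} For $s\in J$ we have
\[
r^{\omega_s}_\eps(u,u)=Ef^2+r^{\omega_s}_\eps(w,w),\qquad\|u\|^2=f^2+\|w\|^2 .
\]
On $J_0$ we use in addition
\[
\int_{\partial\omega_s}u^2\le C\big(f^2+\|w\|_{H^1}^2\big),\qquad
2\eps|\chi|\,\|u\|\,\|\partial_su\|\le\tfrac12\|\partial_su\|^2+2\eps^2\|u\|^2 .
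\]
Besides $E-\lambda$, the coefficient of $f^2$ on $J_0$ then contains
$\eps\chi_0-C\eps\chi_0^2-2\eps^2$. This is at least $c_0\eps$, with
$c_0:=\chi_0/2$, if we first fix $\chi_0$ small and then take $\eps$ small. All
negative terms containing $w$ are $O(\eps)\|w\|_{H^1}^2$, so
Lemma~\ref{trans}(iii) absorbs them. Hence on $J$
\begin{equation}\label{S}
S\ge\tau\|\partial_su\|^2+c\|w\|_{H^1}^2
+\big(E-\lambda+c_0\eps\one_{J_0}\big)f^2,
\end{equation}
where $\tau=\frac12$ on $J_0$ and $\tau=1$ elsewhere. Note that
$\tau^{-1}\le1+\delta^{-2}$.

Differentiating $\|\psi\|^2=1$ gives
$\int_{\omega_s}\psi\,\partial_s\psi=-\beta/2$. Differentiating the definition of
$f$ therefore gives
\[
\sqrt p\,g'=f'-\frac\beta2f=\int_{\omega_s}\psi\,\partial_su
+\int_{\omega_s}w\,\partial_s\psi+\int_{\partial\omega_s}w\psi v .
\]
By Lemma~\ref{deriv}, \eqref{vel} and the trace inequality, the right-hand side is
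bounded in absolute value by $\|\partial_su\|+C\delta^{-1}\|w\|_{H^1}$. Thus
\[
pg'^2\le\big(\tau^{-1}+C\delta^{-2}\big)
\big(\tau\|\partial_su\|^2+c\|w\|_{H^1}^2\big).
\]
Inserting this and $f^2=pg^2$ into \eqref{S} proves \eqref{red}.
\end{proof}

We shall use Lemma~\ref{reduction} together with the following observation. The
eigenfunctions of $R^\Omega_\eps$ are smooth on $\overline\Omega$, and the span of
the first $k+1$ of them contains a nonzero function satisfying any $k$ given
linear conditions. Hence:
\begin{equation}\label{minmax}
\parbox{0.82\textwidth}{if at most $k$ linear conditions on $g$ make the
right-hand side of \eqref{red} nonnegative, then
$\lambda_{k+1}(R^\Omega_\eps)\ge\lambda$.}
\end{equation}

\section{Proof of Theorem \ref{thmain} (eigenvalue bounds)}\label{secproof}

We work in the normalization \eqref{norm} and prove the two halves of
\eqref{goal}.

\begin{lemma}\label{upper}
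For small $\eps$ and all $k\in\N$ we have
$\lambda^*_{k+1}(\eps,V)\le\Lambda(\eps,\theta_\eps)+C\eps/V$.
\end{lemma}

\begin{proof}
Let $r$ be a minimizing radius for $\Lambda(\eps,\theta_\eps)$, and put
$L:=V/|B_r|$ and $Z:=(0,L)\times B_r$. The $(k+1)$-st Robin eigenvalue of $(0,L)$
is $\kappa^2$, where $\kappa>0$ solves $\kappa L=\pi k+2\arctan(\eps/\kappa)$.
Hence
\[
\kappa^2-(\pi k/L)^2\le2\kappa(\kappa-\pi k/L)\le4\eps/L .
\]
Since $\pi k/L=\theta_\eps|B_r|$, separation of variables gives
\[
\lambda_{k+1}(R^Z_\eps)\le\lambda_1(R^{B_r}_\eps)+\kappa^2
\le\Lambda(\eps,\theta_\eps)+4\eps|B_r|/V,
\]
and $r\le2d$ by Lemma~\ref{model}.
\end{proof}

\begin{lemma}\label{lower}
For small $\eps$ and all $k\in\N$ we have
$\lambda^*_{k+1}(\eps,V)\ge\Lambda(\eps,\theta_\eps)+c\eps/V$.
\end{lemma}

\begin{proof}
Let $K\ge2$ be a large constant depending only on $d$, to be specified below, and
let $\xi_0$ be given by Lemma~\ref{oned}. Put
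\[
\theta:=\frac{\pi k}{V-\xi_0},\qquad\lambda:=\Lambda(\eps,\theta).
\]
As $V\ge c/\sqrt\eps$, we have $\theta_\eps\le\theta\le\sqrt2\,\theta_\eps$, and
therefore $\lambda\le d\eps$. If $r$ is a minimizing radius for
$\Lambda(\eps,\theta)$, then $r\ge1/(d+1)$ and
\[
\lambda\ge\Lambda(\eps,\theta_\eps)+(\theta^2-\theta_\eps^2)|B_r|^2
\ge\Lambda(\eps,\theta_\eps)+c\eps/V .
\]
It thus suffices to prove $\lambda_{k+1}(R^\Omega_\eps)\ge\lambda$ for every
convex $\Omega$ of volume $V$. By Lemma~\ref{basic}(v) we may take $\Omega$
smooth and strictly convex, and by Lemma~\ref{fat} we may assume that
$\Omega\subset\R\times B_M$. If $J$ is empty, the assertion follows at once from
\eqref{red}. Assume that it is not.

Lemma~\ref{basic}(ii) and the definition of $\Lambda$ give
\begin{equation}\label{key}
E(s)-\lambda\ge-\theta^2A(s)^2 .
\end{equation}
We introduce the volume variable $x:=\int_{\inf J}^sA$. It ranges over an
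interval $(0,X)$ with
\[
X\le V=\pi k/\theta+\xi_0 .
\]
Since $\dd A/\dd x=(\log A)'(s)$ is nonincreasing, $A$ is a concave function of
$x$. Moreover, $c\delta\le\hat\delta\le C\delta$ for
$\hat\delta=\min\{x,X-x\}$, and $c\eps\le\theta^2\le C\eps$. In view of these
bounds and of \eqref{TV}, we can choose $K$, depending only on $d$, so that
\begin{gather*}
K^{-1}\le A\le K,\qquad\int_0^X\Big|\frac{\dd\eta}{\dd x}\Big|\,\dd x\le K\theta^2,
\qquad K_0\delta^{-2}\le K\hat\delta^{-2},\\
c_0\eps\one_{\{\delta<1\}}\ge K^{-1}\theta^2A^2\one_{\{\hat\delta<1/K\}} .
\end{gather*}
Now $\dd s=\dd x/A$ and $pA=A^2e^\eta$. By \eqref{key}, the right-hand side of
\eqref{red} is therefore at least
\[
\int_0^X\Big[\frac1{\sq}\Big(\frac{\dd g}{\dd x}\Big)^2-\theta^2\sm g^2\Big]\dd x,
\]
with $\sm$ and $\sq$ as in Lemma~\ref{oned}. For small $\eps$ that lemma provides
at most $k$ linear conditions on $g$ under which this integral is nonnegative. We
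conclude by \eqref{minmax}.
\end{proof}

Lemmas~\ref{upper} and~\ref{lower} establish \eqref{goal}, and with it
Theorem~\ref{thmain}. In the original units, \eqref{twosided} and \eqref{expand}
give
\[
\lambda^*_{k+1}(\alpha,V)=\Big(d-\frac12\Big)\frac\alpha{\rho_k}
-\frac{d-1}{d+1}\,\alpha^2
+O\Big(\alpha^3\rho_k+\frac{\alpha\rho_k^{d-1}}V\Big).
\]
Substituting the value of $\rho_k$ proves Corollary~\ref{cor}.

\section{Proof of Theorem \ref{thmshape} (shape of minimizers)}\label{secshape}

We rescale $\Omega_k$ by $1/\rho_k$ and keep its name. Then $\eps=\eps_k\to0$, the
volume is $V_k=\pi k/\theta_\eps$, and by \eqref{goal} and \eqref{expand}
\[
\lambda:=\lambda_{k+1}(R^{\Omega_k}_\eps)+\eps^2=\big(n+\tfrac12+o(1)\big)\eps .
\]
We have to find right circular cylinders of radius $1$ and volume $V_k$ that
differ from $\Omega_k$ by a set of volume $o(V_k)$. It is enough to do so along
some subsequence of any given subsequence. By Lemma~\ref{basic}(v) we may assume
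that $\Omega_k$ is smooth and strictly convex.

For large $k$ we have $\lambda<d\eps$. By Lemma~\ref{fat} we are then in the
setting of Section~\ref{secthin}, with some $D=D_k$, and $J$ is nonempty by
\eqref{minmax}. The concavity of $A^{1/n}$ gives $cD_k\le V_k\le CD_k$, so
$D_k\sqrt\eps\ge ck\to\infty$. By Blaschke's selection theorem, a subsequence of
the sets
\[
\widehat\Omega_k:=\{(s/D_k,y):(s,y)\in\Omega_k\}\subset(0,1)\times B_M
\]
converges to a convex domain $\widehat\Omega$ of positive volume. The volumes and
perimeters of the sections converge, locally uniformly on $(0,1)$, to the
corresponding functions $\widehat A$ and $\widehat P$ of $\widehat\Omega$. These
functions are positive and continuous.

Fix $m\in\N$ and divide $(0,D_k)$ into $m$ equal intervals. For each nonempty
intersection $T$ of one of them with $J$, put
\[
\Theta_T:=\frac{\sup_Tp}{\inf_Tp}\le C,\qquad
q_T:=\sup_T\sqrt{(\lambda-E)_+}\le\sqrt{d\eps}.
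\]
Let $I\subset T$ be an interval. Since $\delta\ge\dist(\cdot,\partial I)$ on $I$,
we obtain from \eqref{WH} and Lemma~\ref{dual} that
\[
\int_Ipg^2\le\Theta_T\Big(\frac{|I|^2}{\pi^2}+4K_0\Big)
\int_I\frac{pg'^2}{1+K_0\delta^{-2}}\qquad\text{whenever }\int_Ipg=0 .
\]
Under this condition on $g$, the contribution of $I$ to \eqref{red} is
nonnegative as soon as $\Theta_Tq_T^2|I|^2\le\pi^2(1-C\eps)$. The set $T$ can be
divided into at most $1+(1+C\eps)\sqrt{\Theta_T}\,q_TD_k/(\pi m)$ such intervals.
Since $\lambda>\lambda_{k+1}(R^{\Omega_k}_\eps)$, their total number exceeds $k$
by \eqref{minmax}. Multiplying by $\pi/(D_k\sqrt\eps)$ and using
$\pi k=\theta_\eps D_k|\widehat\Omega_k|$, we find
\[
\frac{|\widehat\Omega_k|}{\sqrt2\,b_n}\le\frac{\pi m}{D_k\sqrt\eps}
+\frac{1+C\eps}{m}\sum_T\sqrt{\Theta_T}\,\frac{q_T}{\sqrt\eps}.
\]

We let first $k\to\infty$ and then $m\to\infty$. For any $t_0>0$, the intervals
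within distance $t_0D_k$ of the ends contribute at most $C(t_0+1/m)$. On the
other intervals, \eqref{TV} and the continuity of $\widehat A$ show that
$\Theta_T\to1$, while Lemma~\ref{trans}(ii) bounds the sum by an upper Riemann
sum. Letting finally $t_0\to0$ gives
\begin{equation}\label{limit}
\int_0^1\frac{\widehat A}{\sqrt2\,b_n}\le
\int_0^1\Big(n+\frac12-\frac{\widehat P}{\widehat A}\Big)_+^{1/2}.
\end{equation}

Write $\widehat A=b_nr^n$. The isoperimetric inequality gives
$\widehat P/\widehat A\ge n/r$, so
\[
n+\frac12-\frac{\widehat P}{\widehat A}\le n+\frac12-\frac nr\le\frac{r^{2n}}2
=\Big(\frac{\widehat A}{\sqrt2\,b_n}\Big)^2,
\]
with equality throughout only if the section is a ball of radius $1$. By
\eqref{limit} and continuity, every section of $\widehat\Omega$ is such a ball.
A section contains the corresponding Minkowski combination of any two sections on
either side of it, so the centers depend affinely on the first coordinate.

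Hence there are fixed $y_0,y_1\in\R^n$ such that $\Omega_k$ differs by a volume
$o(D_k)$ from the oblique cylinder
\[
\big\{(s,y):\ 0<s<D_k,\ |y-y_0-sy_1/D_k|<1\big\}.
\]
Its slope is $O(1/D_k)$, so it differs by a volume $O(1)$ from a right circular
cylinder of radius $1$ and length $D_k$ around the same axis. Finally,
$V_k=(b_n+o(1))D_k$, so changing the length of this cylinder by $o(D_k)$ gives it
the volume $V_k$. This completes the proof.\qed

\appendix

\section{A uniform bound for the transverse ground state}\label{appa}

We prove the first estimate in Lemma~\ref{trans}(i) by Stampacchia's truncation
method. Let $\omega=\omega_s$ with $s\in J$. The uniform Sobolev--Poincar\'e and
trace inequalities show that every $F\in W^{1,1}(\omega)$ with
$|\{F\ne0\}|\le|\omega|/2$ satisfies
\begin{equation}\label{sob}
\|F\|_{L^1}\le C|\{F\ne0\}|^{1/n}\|\nabla F\|_{L^1},\qquad
\|F\|_{L^1(\partial\omega)}\le C\|\nabla F\|_{L^1}.
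\end{equation}

Let $t_0$ be a median of $\psi$. For $t\ge t_0$ put $F:=(\psi-t)_+$ and
$\mu(t):=|\{\psi>t\}|\le|\omega|/2$. Testing the eigenvalue equation with $F$,
and using $E\le C\eps$ and \eqref{sob}, we get
\[
\|\nabla F\|^2=E\int_\omega\psi F-\eps\int_{\partial\omega}\psi F
\le C\eps\|\psi\|_\infty\|\nabla F\|_{L^1}.
\]
As $\|\nabla F\|_{L^1}^2\le\mu\|\nabla F\|^2$, this gives
$\|\nabla F\|_{L^1}\le C\eps\|\psi\|_\infty\mu$. By \eqref{sob}, the function
$Y(t):=\|F\|_{L^1}$ therefore satisfies
\[
Y\le a\mu^{1+1/n},\qquad Y'=-\mu\ \text{ a.e.},\qquad
\text{where }a:=C\eps\|\psi\|_\infty .
\]
Thus $Y(t_0)\le Ca$, and
$-(Y^{1/(n+1)})'\ge a^{-n/(n+1)}/(n+1)$ almost everywhere on $\{Y>0\}$. It follows
that $Y$ vanishes for $t\ge t_0+Ca$, that is, $\psi\le t_0+Ca$.

The same argument applied to $(t-\psi)_+$ with $t\le t_0$ gives
$\psi\ge t_0-Ca$; there the boundary term is estimated by the second inequality
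in \eqref{sob}. So the oscillation of $\psi$ is at most $C\eps\|\psi\|_\infty$.
By its normalization $\psi$ takes the value $|\omega|^{-1/2}\le C$ somewhere.
Hence $\|\psi\|_\infty\le C$ for small $\eps$, and
$\|\psi-|\omega|^{-1/2}\|_\infty\le C\eps$.\qed

\end{document}
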